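# The Optimal Competitive Ratio for Online Machine Covering with Bounded Migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online machine covering, jobs are revealed one at a time and placed on $m$ identical machines so that the smallest load is as large as possible. Under bounded migration, a new job of size $p$ allows earlier jobs of total size $\beta p$ to be moved. For constant $\beta$, Gálvez, Soto and Verschae obtained the ratio $4/3+\varepsilon$ and showed that no ratio below $17/16$ is possible.

We give a polynomial time algorithm with constant migration factor whose ratio is within $\varepsilon$ of the best possible one, for every $m$. The best possible ratio equals an offline quantity $\rho_m$, which measures how well one schedule can be prepared for an unknown volume of tiny jobs. We prove that $\rho_m\le 5/4$ for all $m$, so the algorithm is $(5/4+\varepsilon)$-competitive. We also prove that $\rho_3=17/16$, and that $\sup_m\rho_m$ can be computed to any precision.

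## 1 Introduction

In the *machine covering problem*, jobs with positive sizes $p_j$ have to be distributed over $m$ identical machines. The load of a machine is the total size of its jobs, and the goal is to maximize the minimum load. Offline, the problem has a PTAS [18], and the Largest Processing Time first rule (LPT) is a $4/3$-approximation [8]. If jobs arrive online and decisions are final, the best deterministic ratio is $m$ [18], and the best randomized ratio is $\tilde\Theta(\sqrt m)$ [1].

**Dynamic model.** We use the model of Sanders, Sivadasan and Skutella [15]. An algorithm has *migration factor* $\beta$ if, at the arrival of a job $j$, the jobs that it moves have total size at most $\beta p_j$. It is *$c$-competitive* if after each arrival its minimum load is at least $1/c$ times the current optimum. All algorithms in this paper are deterministic. We ask for the best ratio achievable with a constant migration factor.

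**Related Work.** For makespan minimization, Sanders et al. [15] achieve the ratio $1+\varepsilon$ with migration factor $2^{O((1/\varepsilon)\log^2(1/\varepsilon))}$. Deppert et al. [7] recently showed that an exponential factor is necessary there.

For machine covering, Sanders et al. gave a $2$-competitive algorithm. Skutella and Verschae [17] proved a lower bound of $20/19$ for every constant migration factor, and obtained $1+\varepsilon$ with amortized migration. The closest work to ours is by Gálvez, Soto and Verschae [9]. They maintain an LPT schedule of a rounded instance, which gives the ratio $4/3+\varepsilon$ with migration factor $\tilde O(1/\varepsilon^3)$. They also raise the lower bound to $17/16$, using three machines. To our knowledge these are still the best bounds; see the account in [7]. For bin covering, the corresponding question was settled by Berndt et al. [3].

Günther et al. [10] proposed approximating an optimal competitive ratio without knowing its value; see [4, 14] for makespan minimization without migration. Schedules that are good for many objectives at once have been studied, for example, by Azar and Taub [2].

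**Our Contribution.** Tiny jobs cannot pay for moving large ones. An online algorithm must therefore always hold a schedule that remains good after any volume of tiny jobs is poured on top of it. Let $\rho_m$ be the best factor for which such a schedule exists in every instance with $m$ machines. Our main result is that this is the only obstacle: migration factor $2^{O((1/\varepsilon)\log^2(1/\varepsilon))}$ suffices for the ratio $\rho_m+\varepsilon$, and no finite migration factor gives a ratio below $\rho_m$ (Theorem 10). The algorithm does not need to know $\rho_m$.

We then show that $\rho_m\le5/4$ for all $m$ (Theorem 17). Hence every fixed ratio above $5/4$ is achievable with an absolute constant as migration factor. For three machines we prove $\rho_3=17/16$, so the lower bound of [9] is tight in that case (Theorem 18). Finally, $\rho^*=\sup_m\rho_m$ can be computed to any precision (Theorem 19).

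Two questions remain open. We do not determine the numerical value of $\rho_m\in[17/16,\,5/4]$ for $m\ge4$, and we know no instance that exceeds $17/16$. Also, our migration factor is exponential in $1/\varepsilon$, whereas that of [9] is polynomial.

## 2 Preliminaries

We write $p(Z)$ for the total size of a set $Z$ of jobs, and $x_+=\max\{x,0\}$. A schedule $S$ of a job set $J$ has loads $\ell_i(S)$ and minimum load $\ell_{\min}(S)$. The optimum value is $\mathrm{OPT}(J)$. The *load profile* of $S$ is its vector of loads in non-decreasing order. We call $S$ *lexicographically optimal* if its profile is lexicographically maximal.

### 2.1 Safe schedules

The *deficit* and the *excess* of $S$ at level $t\ge 0$ are
$$D(S,t)=\sum_i (t-\ell_i(S))_+,\qquad E(S,t)=\sum_i(\ell_i(S)-t)_+ .$$
They satisfy
$$D(S,t)-E(S,t)=mt-p(J).\tag{1}$$
Let $D^*(J,t)$ be the minimum of $D(S,t)$ over all schedules of $J$. This function is continuous and non-decreasing in $t$, and it vanishes exactly for $t\le \mathrm{OPT}(J)$.

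**Definition 1.** A schedule $S$ of $J$ is *$\rho$-safe* if $D(S,t)\le D^*(J,\rho t)$ for all $t\ge0$. Let $\rho(J,m)$ be the least $\rho\ge1$ for which $J$ has a $\rho$-safe schedule on $m$ machines. Set $\rho_m=\sup_J\rho(J,m)$ and $\rho^*=\sup_m\rho_m$.

As in [9], $S$ is *jump-optimal* if $\ell_i(S)-p_j\le\ell_{\min}(S)$ for every machine $i$ and every job $j$ on $i$.

**Lemma 2.**

(a) Every schedule can be made jump-optimal without increasing its deficit at any level.

(b) In a jump-optimal schedule, a machine with at least two jobs has load at most $2\,\mathrm{OPT}(J)$.

(c) Every schedule satisfies $E(S,t)\ge\sum_j(p_j-t)_+$. Equality holds if all machines with at least two jobs have load at most $t$, and then $D(S,t)=D^*(J,t)$.

*Proof.* For (a), move a violating job to a least loaded machine. This brings two loads strictly closer and preserves their sum. No deficit increases and $\sum_i\ell_i^2$ decreases, so the process ends. For (b), the smallest job of the machine is at most the rest of its load, which is at most $\ell_{\min}(S)$. Part (c) holds machine by machine, and its last claim follows from (1). ∎

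The next lemma is the general form of the adversary used in [17, 9].

**Lemma 3.** If an algorithm for $m$ machines is $c$-competitive and has a finite migration factor $\beta$, then $c\ge\rho_m$.

*Proof.* Let $S$ be its schedule after a set $J$ has arrived. We show that $S$ is $c$-safe. Otherwise, by continuity, there are $t$ and $T>ct$ with $D^*(J,T)<D(S,t)$. For a sufficiently small $\eta>0$, release jobs of size $\eta$ whose total size $v$ satisfies
$$D^*(J,T)+m\eta\le v<D(S,t).$$
The optimum becomes at least $T$. If $\beta\eta<\min_{j\in J}p_j$, no job of $J$ moves, so the minimum load of the algorithm stays below $t$. This is a contradiction. ∎

### 2.2 Rounding procedure

Let $\varepsilon\le1/32$ be a power of $1/2$, and let
$$G=\{2^e(1+k\varepsilon): e\in\mathbb Z,\ k=0,\dots,1/\varepsilon-1\}.$$
Following [9], which adapts [11], we round every size down to $G$. This costs a factor $1+\varepsilon$ in the competitive ratio and in the migration factor. Elements of $G$ that are at least $2^e$ are multiples of $\varepsilon2^e$. Until the end of Section 3, all sizes are rounded.

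The algorithm needs a computable substitute for $D^*$. For $t>0$ and $1\le\rho\le2$, define
$$\Phi(J,t,\rho)=\bigl(D^*(J_{\ge\varepsilon t},\rho t)-p(J_{<\varepsilon t})\bigr)_+ ,$$
where the subscripts select jobs by size.

**Lemma 4.**

(a) $D^*(J,(\rho-\varepsilon)t)\le\Phi(J,t,\rho)\le D^*(J,\rho t)$.

(b) $\Phi$ is non-decreasing in $\rho$. Adding a job of size $p$ lowers it by at most $\min\{p,\rho t\}$.

(c) For fixed $\varepsilon$, $\Phi$ can be computed in polynomial time.

*Proof.* Deleting a job of size $p$ from a schedule raises the deficit at level $\rho t$ by at most $\min\{p,\rho t\}$. Together with the monotonicity of $D^*$, this gives (b) and the upper bound in (a).

For the lower bound, take a schedule attaining $D^*(J_{\ge\varepsilon t},\rho t)$. Add the other jobs by list-scheduling, that is, each to a currently least loaded machine. If the minimum load reaches $(\rho-\varepsilon)t$, the left side is zero. Otherwise every added job lies entirely below level $\rho t$, so the resulting deficit at that level equals $\Phi(J,t,\rho)$.

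For (c), cap the sizes at $\rho t$ and allow jobs to stay unassigned. Then only constantly many sizes occur, and loads above $2\rho t$ are unnecessary. This gives an integer program of constant dimension, which can be solved in polynomial time [12]. ∎

## 3 A $(\rho_m+\varepsilon)$-competitive algorithm with constant migration

By (1), safety is a family of upper bounds on the excess. These bounds are linear in the numbers of machines of each configuration. We can therefore apply sensitivity analysis for integer programs, as Sanders et al. [15] did for the makespan. We use the bound $\rho_m\le5/4$ from Section 4, whose proof is independent of this section.

**Invariants.** The first $m$ jobs go to distinct machines. From then on, $U$ denotes the smallest power of two that is at least twice the largest value LPT has attained on any prefix of the input. Thus $U$ never decreases, and
$$\mathrm{OPT}(J)\le U\le4\,\mathrm{OPT}(J).$$
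The algorithm keeps a non-decreasing parameter $\rho$, initially $1+\varepsilon$. It marks each job as *solid* or *fluid*, and the first $m$ jobs are solid. Let $X$ be the restriction of the current schedule $S$ to the solid jobs, and put
$$R(J,t,\rho)=\Phi(J,t,\rho)+p(J)-mt.$$
We maintain the following properties.

- **(I1)** $E(X,t)\le R(J,t,\rho)$ for all $t\in G$ with $t\ge\varepsilon U$.
- **(I2)** Fluid jobs are smaller than $\varepsilon U$. A machine holding one has load at most $\ell_{\min}(S)+\varepsilon U$.
- **(I3)** If a machine has at least two solid jobs, their total size is at most $2U$, and each of them is at least $\varepsilon/2$ times this total.
- **(I4)** $\rho\le\rho_m+2\varepsilon$. In particular, $\rho\le2$.

They hold initially by Lemmas 2(c) and 4(a).

**Lemma 5.** The invariants imply $D(S,t)\le\Phi(J,t,\rho)$ for all $t\in G$ with $t\ge\ell_{\min}(S)+\varepsilon U$. Consequently, $\mathrm{OPT}(J)\le(\rho_m+O(\varepsilon))\,\ell_{\min}(S)$.

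*Proof.* For such $t$, (I2) gives $E(S,t)=E(X,t)$. The first claim then follows from (I1) and (1). For the smallest such $t$ we get $0<D(S,t)\le D^*(J,\rho t)$. Hence
$$\mathrm{OPT}(J)<\rho t\le(\rho_m+2\varepsilon)(1+\varepsilon)\bigl(\ell_{\min}(S)+4\varepsilon\,\mathrm{OPT}(J)\bigr).\qquad∎$$

**Description of the algorithm.** Let $j^*$ arrive and put $J'=J\cup\{j^*\}$. Below, $U$ is the updated value.

A *configuration* is a multiset $C$ of sizes from $G\cap[\varepsilon U/32,\,2U]$ with total $p(C)\le2U$. Let $C(q)$ be the multiplicity of $q$ in $C$. For this purpose, a job larger than $2U$ counts as a job of size $2U$. With this convention, let $n_q$ be the number of jobs of size $q$ in $J'$. Put $H(J')=\sum_{j\in J'}(p_j-2U)_+$. The system $\mathrm{IP}(\rho)$ asks for non-negative integers $x_C$ with
$$
\begin{aligned}
\textstyle\sum_C x_C&=m,\\
\textstyle\sum_C C(q)\,x_C&=n_q &&\text{for } q\in G\cap[\varepsilon U,2U],\\
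\textstyle\sum_C (p(C)-t)_+\,x_C&\le R(J',t,\rho)-H(J') &&\text{for } t\in G\cap[\varepsilon U,2U].
\end{aligned}
$$

**Algorithm 1** (arrival of $j^*$).

1. If $p_{j^*}<\varepsilon U$, mark $j^*$ fluid, put it on a least loaded machine and stop.
2. On each machine whose solid jobs have total size at most $U/16$, mark all jobs smaller than $\varepsilon U$ fluid. Let $x_C$ be the number of machines whose solid jobs now form configuration $C$.
3. While $\mathrm{IP}(\rho)$ is infeasible, increase $\rho$ by $\varepsilon$. Then find a solution $x'$ minimizing $\|x'-x\|_1$.
4. For each $C$, leave $\min\{x_C,x'_C\}$ machines of configuration $C$ untouched. Empty the other machines, which we call *rebuilt*, and give them the remaining configurations of $x'$. Fill their places of size at least $\varepsilon U$ with $j^*$ and the removed jobs of size at least $\varepsilon U$, all marked solid. Smaller places stay empty.
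5. Mark the other removed jobs fluid and add them by list-scheduling.
6. While some machine with a fluid job has load above $\ell_{\min}+\varepsilon U$, take a most loaded such machine and move one of its fluid jobs to a least loaded machine.

Step 6 and its analysis are modelled on the final loop of the Online LPT algorithm in [9].

**Lemma 6.** Algorithm 1 is well defined and preserves the invariants.

*Proof.* If it stops in Step 1, then $X$ is unchanged and $R$ does not decrease, by Lemma 4(b). So all invariants persist. Assume now that it continues.

*Step 2.* On a machine with solid load above $U/16$, all solid jobs exceed $\varepsilon U/32$, by (I3). On the other machines, the jobs that remain solid are at least $\varepsilon U$. Together with (I3), this shows that the solid jobs of each machine form a configuration.

*Step 3.* Take a jump-optimal $\rho_m$-safe schedule $S^*$ of $J'$. If $\rho\ge\rho_m+\varepsilon$, then
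$$D(S^*,t)\le D^*(J',\rho_mt)\le\Phi(J',t,\rho),$$
that is, $E(S^*,t)\le R(J',t,\rho)$. By Lemma 2(b), deleting the jobs smaller than $\varepsilon U$ turns $S^*$ into a solution of $\mathrm{IP}(\rho)$. So Step 3 ends and (I4) holds.

*Steps 4–6.* All jobs of $J$ of size at least $\varepsilon U$ are solid. Hence the equations of $\mathrm{IP}(\rho)$ provide exactly the places needed in Step 4. In Steps 5 and 6 the minimum load never decreases. A machine that receives a fluid job therefore stays within $\varepsilon U$ of the minimum load, and never gives a job away afterwards. Thus Step 6 moves each job at most once, and it ends with (I2). Property (I3) holds by construction.

For $t\le2U$, property (I1) follows from $\mathrm{IP}(\rho)$, since leaving places empty can only lower the excess. For $t>2U$, (I3) and Lemmas 2(c) and 4(a) give
$$E(X,t)=\sum_{j\in J'}(p_j-t)_+\le D^*(J',t)+p(J')-mt\le R(J',t,\rho).\qquad∎$$

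**Bounding the migration factor.** We use the following result, in the special case of a zero objective function.

**Theorem 7** (Cook et al. [6]; see [16, Corollary 17.2a]). Let $A$ be an integer matrix with $N$ columns whose subdeterminants are at most $\Delta$ in absolute value. Let $x$ be an integer vector with $Ax\le b$. If $Ax'\le b'$ has an integer solution, then it has one with $\|x'-x\|_\infty\le N\Delta(\|b-b'\|_\infty+2)$.

**Lemma 8.** At most $K=2^{O((1/\varepsilon)\log^2(1/\varepsilon))}$ machines are rebuilt.

*Proof.* The vector $x$ violates only one equation of $\mathrm{IP}(\rho)$, and it does so by $1$. By (I1), it satisfies the inequalities with $J$ in place of $J'$. In passing from $J$ to $J'$, the quantity $p(J)-H(J)$ does not decrease, and $\Phi$ decreases by at most $\rho t\le4U$. So $x$ violates each inequality by at most $4U$.

Divide the inequalities by $\varepsilon^2U/32$. All coefficients of the system are then integers of size at most $64/\varepsilon^2$, and all violations are at most $128/\varepsilon^2$.

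Apart from non-negativity there are $r=O((1/\varepsilon)\log(1/\varepsilon))$ rows. Hence $\Delta\le(64r/\varepsilon^2)^r$. A configuration has at most $64/\varepsilon$ elements, chosen from $O((1/\varepsilon)\log(1/\varepsilon))$ sizes. Hence $N=2^{O((1/\varepsilon)\log(1/\varepsilon))}$. Theorem 7 now gives $\|x'-x\|_1\le N^2\Delta(128/\varepsilon^2+2)$. ∎

**Lemma 9.** Algorithm 1 has migration factor $O(K/\varepsilon)$.

*Proof.* We may assume $p_{j^*}\ge\varepsilon U$. Let $S$ be the schedule before the arrival, and let $\lambda=\max\{\ell_{\min}(S),U/16\}\le U$. After Step 2, every machine with a fluid job has load at most $\lambda+\varepsilon U$.

A machine with a job of size at least $2U$ is never rebuilt, because $x'_{\{2U\}}\ge x_{\{2U\}}$. So each rebuilt machine had load at most $2U$, and Steps 4 and 5 move a total of at most $2UK$.

Next, at most four machines have load below $\lambda$ in $S$. Indeed, if there is one, then $\lambda=U/16$ and Lemma 5 applies to $S$ with $t=U/8$. Since $U/4\le\mathrm{OPT}(J')$, Lemma 4 gives
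$$D(S,U/8)\le\Phi(J,U/8,2)\le\Phi(J',U/8,2)+U/4=U/4.$$
Each machine below $\lambda$ contributes at least $U/16$ to this deficit. Call these machines and the rebuilt ones *special*.

Now consider Step 6. A machine that gives away a job has received nothing in Steps 5 and 6. So it is not rebuilt, and its load is at most $\lambda+\varepsilon U$. Hence every move happens while the minimum load is below $\lambda$.

The loads of successive givers are non-increasing. A former giver is thus less than $\varepsilon U$ below the current giver, and it is not least loaded. So every receiver has load below $\lambda$ without having given anything away, which means that it is special. Each receiver gets at most $\lambda+\varepsilon U\le2U$ in total. Step 6 therefore moves at most $2U(K+4)$. ∎

Step 3 solves constantly many integer programs of constant dimension, which takes polynomial time [12]. Combining Lemmas 3, 5, 6, 8 and 9 and rescaling $\varepsilon$, we obtain our main result.

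**Theorem 10.** For every $\varepsilon>0$ there is a polynomial time algorithm with migration factor $2^{O((1/\varepsilon)\log^2(1/\varepsilon))}$ that is $(\rho_m+\varepsilon)$-competitive on $m$ machines, for every $m$. No algorithm for $m$ machines with a finite migration factor has a competitive ratio below $\rho_m$.

## 4 The optimal ratio is at most $5/4$

We show that lexicographically optimal schedules are $5/4$-safe. Suppose not. After scaling, some instance has a lexicographically optimal schedule whose deficit at level $4$ exceeds $D^*(J,5)$. Fix such a counterexample with the fewest machines. Then $m\ge2$, and $\mathrm{OPT}(J)=4-g$ for some $g>0$.

From now on we identify a machine with its set of jobs, and we use the same letter for a job and its size. A job is *large* if its size exceeds $2$.

**A minimal counterexample.** Call a schedule *extremal* if its load profile, with all entries capped at $4$, is lexicographically maximal. Lexicographically optimal schedules are extremal. All extremal schedules have the same deficit at level $4$. A change that lowers no capped load preserves extremality.

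Let $S$ be an extremal schedule with the fewest machines holding at least two large jobs. Let $B$ be a jump-optimal schedule with $D(B,5)=D^*(J,5)$.

In $S$, *no job can be spared*: we cannot take a job from a set of machines and rearrange their other jobs so that all of these machines have load above $4-g$. Otherwise, adding the spare job to a least loaded machine would give a schedule with a better capped profile than $S$. In particular, $S$ is jump-optimal. So every machine $Z$ of $S$ or of $B$ satisfies
$$p(Z)-z\le4-g\qquad\text{for all }z\in Z.\tag{2}$$
For example, a machine with two large jobs has no other job.

A set $Z$ *dominates* a set $Q$ if there are disjoint sets $Z_q\subseteq Z$, for $q\in Q$, with $p(Z_q)\ge q$. This notion and the exchange in the next proof are standard in bin packing [5, 13]. We apply them to two schedules at once.

**Lemma 11.** No set $Q\subseteq J$ with $p(Q)\ge4$ is dominated both by a machine of $B$ and by a machine of an extremal schedule.

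*Proof.* If a machine $Z$ dominates $Q$, we can make it hold exactly $Q$ without lowering any other load. To see this, treat the jobs $q\in Q\cap Z$ in turn. If $q\in Z_{q'}$ with $q'\ne q$, replace $Z_{q'}$ by $(Z_{q'}\setminus\{q\})\cup Z_q$. In any case, then set $Z_q=\{q\}$. Afterwards exchange each $q\in Q\setminus Z$ with $Z_q$, and move the leftover jobs to another machine.

Suppose that $Q$ exists. Apply this exchange to both schedules and delete the machine holding $Q$. From $B$ we see that $J\setminus Q$, on $m-1$ machines, has optimal deficit at most $D^*(J,5)$ at level $5$. The other schedule keeps its deficit at level $4$. It is extremal for the smaller instance, since a better schedule could be extended by the machine $Q$. This is a smaller counterexample. ∎

In particular, all jobs are smaller than $4$.

**The charging scheme.** For a set $Z$, write $\omega(Z)=(p(Z)-5)_+$ and $\delta(Z)=(5-p(Z))_+$. A machine $W$ of $S$ is *heavy* if $\omega(W)>0$. By (2),
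$$z\ge1+g+\omega(W)\qquad\text{for every job $z$ on a heavy machine } W.\tag{3}$$
So a heavy machine has two, three or four jobs. We call it a *twin* if it consists of two large jobs. Otherwise we call it a *pair*, a *triple* or a *quadruple*, according to its number of jobs.

For a machine $M$ of $S$, let $\sigma(M)=\min\{1,\delta(M)\}$. Then $\sum_M\sigma(M)=D(S,5)-D(S,4)$. By (1), the assumption $D(S,4)>D(B,5)$ reads
$$\sum_{W\text{ heavy}}\omega(W)>\sum_{M\in S}\sigma(M)+\sum_{F\in B}\omega(F).\tag{4}$$

Put $\alpha=2/3$ if $S$ has a twin or a quadruple, and $\alpha=1$ otherwise. We give the machines $M$ of $S$ and $F$ of $B$ the non-negative *budgets*
$$b(M)=\begin{cases}1-\alpha&\text{if }p(M)<4,\\ \sigma(M)&\text{otherwise,}\end{cases}\qquad\quad b(F)=\omega(F)+\alpha\,\frac{\delta(F)}{g}.$$
If $k$ machines of $S$ have load below $4$, then $\sum_F\delta(F)<D(S,4)\le kg$. Hence the budgets sum to at most the right side of (4). We will reach a contradiction by paying $\omega(W)$ for every heavy $W$ out of these budgets.

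A pair or triple $W$ charges $\omega(W)$ to the machine of $B$ that holds its largest job. A quadruple $W$ charges $\omega(W)/4$ through each of its jobs to the machine of $B$ that holds this job. Twins will be paid by machines of $S$.

Call $F\in B$ *simple* if it has exactly two jobs and $p(F)\ge4$.

**Lemma 12.** A simple machine can pay all its charges.

*Proof.* Let $F=\{z,z'\}$, where $z$ lies on a heavy machine $W$ and $z'$ lies on $M\in S$. By Lemma 11 with $Q=F$, we have $M\ne W$. By the same lemma, replacing $W$ and $M$ by $F$ and $(W\cup M)\setminus F$ destroys extremality. Hence
$$p(W)+p(M)-p(F)<\min\{4,p(M)\}.$$
This gives $p(F)>p(W)+(p(M)-4)_+$, and so $\omega(F)\ge\omega(W)+\omega(M)$. ∎

**Lemma 13.** A machine $F$ charged by a pair receives no other charge and can pay this one.

*Proof.* Let the pair be $\{z,y\}$ with $y\le2$, and let $\omega$ be its charge. Then $z\ge3+\omega$, and $g+\omega\le1$ by (3).

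Suppose that another job $t\in F$ has $z+t\ge4$. Then $z$ and the smaller of $t,y$ form a set that contradicts Lemma 11. So all other jobs of $F$ are smaller than $1-\omega$, and they carry no charge.

If such a job exists, (2) gives $\delta(F)\ge g+\omega$. If not, then $p(F)=z\le4-g$, which gives the same bound. Thus
$$b(F)\ge\frac23\cdot\frac{g+\omega}{g}\ge\frac23\cdot\frac{(g+\omega)^2}{g}\ge\omega.\qquad∎$$

**Lemma 14.** Every triple $W$ has $\omega(W)\le1-3g/2$. If $F$ is not simple and is charged by a triple, then $\delta(F)\ge g$. If such an $F$ is charged by several triples, then there are exactly two and $\delta(F)\ge g+1/3$.

*Proof.* Let $W=\{z,y,y'\}$ with $z\ge y\ge y'$. Then $z>5/3$ and $z+y>10/3$. By (2), $y\le2-g/2$. So (3) gives the first claim, and in particular $g<2/3$.

Let $z\in F$. If $p(F)<4$, then $\delta(F)>1>g+1/3$ and $F$ has at most two jobs above $5/3$, so we are done. Otherwise $F$ has at least three jobs. We use the following fact.

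$(*)$ *If $F\setminus\{z\}$ contains a set of total size at least $y$ and a further job $t$, then $t<2/3$.*

Indeed, if $t\ge y'$, then $F$ dominates $W$, contradicting Lemma 11. So $t<y'$, and both $F$ and $W$ dominate $\{z,y,t\}$. Hence $t<4-z-y<2/3$.

Suppose that several triples charge $F$. Choose $W$ among them with $z$ smallest. A second charged job has size at least $z\ge y$. By $(*)$, all remaining jobs of $F$ are below $2/3$. So there is no third triple, and (2) gives $\delta(F)\ge g+1/3$.

Finally, suppose that $\delta(F)<g$. By (2), all jobs of $F$ exceed $1$. Any two of them together exceed $y$, so $(*)$ forces $F=\{z,u,v\}$ with $y>u\ge v$. If $v\le y'$, then $W$ dominates $F$. If $v>y'$, then both machines dominate $\{z,u,y'\}$, whose size is at least
$$z+2y'\ge\frac{5-y'}2+2y'>4.$$
Both cases contradict Lemma 11. ∎

**Lemma 15.** Suppose that $S$ has a twin. Then $S$ has at least as many machines without a large job as twins. Each of these machines has load below $9/2$, and each twin $W$ has $\omega(W)\le1/3$.

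*Proof.* Apply Lemma 11 to the two smallest large jobs. It shows that no machine of $B$ has two large jobs. So there are at most $m$ large jobs, and the first claim follows.

Let $W=\{z,y\}$ be a twin with $z\ge y$, and let $M\in S$ have no large job. Put $\mu=\min\{4,p(M)\}$, so that $z\le4-g\le\mu$. List the jobs of $M$ in non-increasing order, and let $M_1$ be the shortest prefix with $z+p(M_1)>\mu$.

Suppose that $y+p(M\setminus M_1)>\mu$. Replace $W$ and $M$ by $\{z\}\cup M_1$ and $\{y\}\cup(M\setminus M_1)$. If $\mu<4$, this improves the capped profile. If $\mu=4$, it gives an extremal schedule with fewer machines holding two large jobs. Both are impossible, so
$$y+p(M)-p(M_1)\le\mu.$$
Hence $p(M_1)\ge y>2$, and $M_1$ has at least two jobs. By the choice of $M_1$, this implies $p(M_1)\le2(\mu-z)\le8-2z$. We conclude that
$$\tfrac32\,p(W)\le2z+y\le8\qquad\text{and}\qquad p(M)\le12-(2z+y)<\tfrac92.\qquad∎$$

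**Lemma 16.** Every job of a quadruple carries a charge below $1/12$. Let $F$ be charged by a quadruple and not simple, with $\delta(F)<g$. Then the total charge on $F$ is below $1/6$. Moreover, either $\omega(F)\ge1/6$, or $F$ has a large job whose machine in $S$ has load below $9/2$.

*Proof.* By (2) and (3), a quadruple has load at most $\frac43(4-g)$, and its jobs lie strictly between $1$ and $2$. This gives the first claim, and also $g<1/4$.

So $p(F)>4$, and $F$ has at least three jobs. All of them exceed $1$, by (2). It cannot have four or more, by Lemma 11 applied to the four smallest jobs above $1$. Write $F=\{y,z,t\}$ with $z\ge t$, where $y$ lies on a quadruple $W=\{y,u,v,w\}$ with $u\ge v\ge w$. By (3),
$$y+z\ge\frac{p(F)+y}{2}>3.$$
Let $Q=F$ if $t\le w$, and $Q=\{y,z,w\}$ otherwise. Then $p(Q)>4$ and $F$ dominates $Q$.

If $z\le u+v$, then $W$ also dominates $Q$, which is impossible. So $z>u+v>2$, and $z$ lies on a machine $M\in S$ that is not a quadruple. By Lemmas 13 and 14, only quadruples charge $F$. Its total charge is therefore below $1/6$.

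Now exchange $z$ with $\{u,v\}$ in $S$. The new machine $\{y,z,w\}$ dominates $Q$, so the result is not extremal. Hence $p(M)<4+z-u-v$. We also have
$$z\le5+\omega(F)-y-t,\qquad y+u+v>5-w,\qquad w<4/3,\qquad t>1.$$
Together these give $p(M)<13/3+\omega(F)$, which proves the last claim. ∎

We can now complete the payment.

**Theorem 17.** Every lexicographically optimal schedule is $5/4$-safe. Hence $\rho^*\le5/4$, and the algorithm of Theorem 10 is $(5/4+\varepsilon)$-competitive on any number of machines.

*Proof.* Simple machines and machines charged by a pair can pay, by Lemmas 12 and 13. Let $F$ be any other charged machine of $B$.

*Case 1: there is no twin and no quadruple, so $\alpha=1$.* We use Lemma 14. If one triple charges $F$, then $b(F)\ge1$, which suffices. If two do, then $b(F)\ge1+\frac1{3g}\ge2-3g$, which suffices again.

*Case 2: there is a twin or a quadruple $W_0$, so $\alpha=2/3$.* We first show that every triple $W=\{z,y,y'\}$, with $z\ge y\ge y'$, has $z>2$ and $\omega(W)<1/2$.

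If $W_0$ is a twin, then $z>2$ by Lemma 15. Let instead $W_0$ consist of $y_1\ge y_2\ge y_3\ge y_4$, and suppose that $z\le2$. Then $z+y_1+y_2>5/3+5/2>4$ and $y+y'+y_3>3+1$. So $y_4$ could be spared, which is impossible. Thus $z>2$ in both cases.

Next split $W_0$ into two parts, of sizes above $5/2$ and above $2$. If $y\ge3/2$, we could add $y$ to the first part and $z$ to the second, and spare $y'$. So $y'<3/2$, and (3) gives $\omega(W)<1/2$.

Since $F$ is not simple, it has at most one large job. So at most one triple charges it. By (2), $F$ has at most four jobs above $1$, and at most three if one of them is large. Its total charge is thus at most $\max\{4/12,\ 1/2+2/12\}=2/3$. If $\delta(F)\ge g$, then $F$ can pay.

For the remaining charges, note that every $M\in S$ with $p(M)<9/2$ has $b(M)\ge1/3$. If $\delta(F)<g$, then no triple charges $F$, by Lemma 14, and so Lemma 16 applies. Either $F$ pays out of $\omega(F)$, or it passes its charge of less than $1/6$ through a large job to such a machine $M$. This machine has at most two large jobs, so it can pay. Finally, by Lemma 15, each twin is paid by its own machine of $S$ without a large job, whose budget is still unused.

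In both cases the budgets cover $\sum_W\omega(W)$. This contradicts (4). ∎

### 4.1 The exact ratio for three machines

For $m\le2$, an optimal schedule minimizes all deficits at once, so $\rho_m=1$. The first nontrivial case can also be solved exactly.

**Theorem 18.** We have $\rho_3=17/16$, and $\rho_m\ge17/16$ for all $m\ge3$.

*Proof.* *Lower bound.* We use the instance of [9], with sizes $2,2,2,3,3,\frac{80}{17}$, and add $m-3$ jobs of size $7$. Here $5\le\mathrm{OPT}<7$ and $D^*(J,6)\le22/17$.

Suppose that a jump-optimal schedule is $\rho$-safe with $\rho<17/16$. The jobs of size $7$ are alone on their machines. All loads are at least $5/\rho>80/17$, so the job $80/17$ is not alone. Two machines therefore have total load at most $10$. The deficit at level $6/\rho$ is then at least $12/\rho-10>22/17$, a contradiction.

*Upper bound.* Let $m=3$, $P=p(J)$ and $\lambda=\mathrm{OPT}(J)$. Choose $S$, with profile $(s_1,s_2,s_3)$, to minimize $s_3$ subject to $s_1\ge16\lambda/17$.

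**Claim.** Every schedule $B$, with profile $(b_1,b_2,b_3)$, satisfies $s_3\le b_3+2b_2/17$.

Assume the claim, and let $t=16T/17$. We have
$$D(S,t)=\max\{0,\ t-s_1,\ 2t-P+s_3,\ 3t-P\}.$$
Each term is at most $D(B,T)$. For the second term, $t-s_1\le\frac{16}{17}(T-b_1)$. For the third, the claim gives
$$2t-P+s_3\le(T-b_1)+\tfrac{15}{17}(T-b_2).$$
The other two terms are immediate. Hence $S$ is $17/16$-safe.

Suppose that the claim fails for $B$. Then $b_1<16\lambda/17$, by the choice of $S$. Let $A_1,A_2,A_3$ be the machines of a lexicographically optimal schedule, with loads $\lambda=a_1\le a_2\le a_3$. Then $a_3\ge s_3>b_3+2b_2/17$, so
$$2\lambda\le a_1+a_2<b_1+15b_2/17.$$
In particular $b_2>0$, and we scale so that $b_2=1$. This yields
$$\lambda<\tfrac56,\qquad b_1<\tfrac{40}{51},\qquad a_2<\tfrac{15-\lambda}{17},\qquad a_3>b_3+\tfrac2{17}\ge\tfrac{19}{17}.$$

Let $u$ be the smallest job of $A_3$, and put $Y=a_3-u$. Jump-optimality gives $Y\le\lambda$, so $u>29/102>\lambda/3$. Thus $A_3$ has at most three jobs. It has at least two because $a_3>b_3$. Hence $Y\ge u$.

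For $i\in\{1,2\}$, $Z\subseteq A_i$ and $z\in A_3$, we have
$$p(Z)<z\ \Longrightarrow\ a_i-p(Z)\ge a_3-z,\tag{5}$$
since otherwise exchanging $Z$ and $z$ would improve the profile.

Call a job *tiny* if it is smaller than $u$. We show that, for $i\in\{1,2\}$, the tiny jobs of $A_i$ have total size at most $a_i-Y$. If not, their total is at least $u$, by (5). Take a minimal set of them with total at least $u$. Write it as $Z\cup\{q\}$, where $q\notin Z$ is its smallest job. Then $u/2\le p(Z)<u$, and $q\le p(Z)\le a_i-Y$ by (5). So
$$a_i\ge Y+p(Z)\ge\tfrac34a_3>\tfrac56>\lambda,$$
and $i=2$. Move $q$ to $A_1$, $Z$ to $A_3$ and $u$ to $A_2$. The first and third loads now exceed $\lambda$. The second is at least
$$2Y+u-a_2\ge\tfrac32a_3-a_2>\tfrac{27}{34}+\tfrac\lambda{17}>\lambda.$$
This contradicts $\lambda=\mathrm{OPT}(J)$.

So the non-tiny jobs on each of $A_1,A_2$ have total size at least $Y$. Give weight $2$ to jobs of size at least $Y$, and weight $1$ to the other non-tiny jobs. The total weight is at least $2+2+3$, so some machine of $B$ has weight at least $3$. Since $b_3<Y+u$, this machine has three non-tiny jobs. Hence $b_3\ge\max\{3u,1\}\ge u+2/3$, and
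$$Y=a_3-u>\tfrac23+\tfrac2{17}=\tfrac{40}{51}>b_1.$$

Suppose that $A_3$ has two jobs, so that $Y$ is a job. Its machine in $B$ has load above $b_1$, hence at least $1$, and all its other jobs are tiny. Thus
$$1-Y\le a_1+a_2-2Y<b_1+1-2Y.$$
This gives $Y<b_1$, a contradiction.

Suppose that $A_3$ has three jobs, and let $z$ be the largest. As $\lambda\ge Y>1/2$, we have $a_2<29/34<3u$. A non-tiny job $q<z$ on $A_1$ or $A_2$ would give $a_2\ge q+a_3-z\ge3u$, by (5). So $A_3$ consists of the three smallest non-tiny jobs. Then $b_3\ge a_3$, again a contradiction. ∎

### 4.2 A note on computing the optimal ratio

The definition of $\rho^*$ ranges over all numbers of machines. Nevertheless, finitely many instances determine it to any given precision.

**Theorem 19.** There is an algorithm that, given $\varepsilon>0$, computes $\rho^*$ up to an additive error $O(\varepsilon)$.

*Proof.* Let $1/\varepsilon\ge40$ be an integer, and put $\mathcal T=\{\varepsilon,2\varepsilon,\dots,4\}$. A *pattern* is a multiset of multiples of $\varepsilon^2$ in $[\varepsilon,4]$ with total at most $4$. We describe a schedule made of patterns by the number of machines of each pattern.

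Consider the tuples $(x^T)_{T\in\mathcal T}$ of such vectors in which all components use the same jobs and the same number of machines. These tuples are the integer points of a pointed rational cone that depends only on $\varepsilon$. So each of them is a sum of elements of a finite, computable Hilbert basis [16, Section 16.4].

Each basis element describes an instance. Let $r$ be the largest value of $\rho(\cdot,\cdot)$ on these instances. It can be computed to any precision, since deficits are piecewise linear. Clearly $r\le\rho^*\le5/4$. We show that $\rho(J,m)\le r+26\varepsilon$ for every instance.

If $\mathrm{OPT}(J)=0$, then $\rho(J,m)=1$ by Lemma 2. Otherwise scale so that $\mathrm{OPT}(J)=1$. Form $\hat J$ by capping the sizes at $4$ and rounding those of at least $\varepsilon$ down to multiples of $\varepsilon^2$. Replace the remaining jobs, of total size $v$, by $\lfloor v/\varepsilon\rfloor$ jobs of size $\varepsilon$.

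By exchanging the small jobs greedily, a schedule of either instance can be converted into one of the other so that each load, capped at $4$, drops by at most $5\varepsilon$. In particular, $\mathrm{OPT}(\hat J)\le2$.

For each $T\in\mathcal T$, take a jump-optimal schedule attaining $D^*(\hat J,T)$. By Lemma 2(b) it consists of patterns. Decompose the resulting tuple into basis elements, and choose an $r$-safe schedule for each part. Their union $\hat S$ satisfies $D(\hat S,T/r)\le D^*(\hat J,T)$ for all $T\in\mathcal T$.

Convert $\hat S$ into a schedule $S$ of $J$ and make it jump-optimal. For $t\le2$, let $T\in\mathcal T$ be minimal with $T\ge r(t+5\varepsilon)$. Then
$$D(S,t)\le D(\hat S,t+5\varepsilon)\le D^*(\hat J,T)\le D^*(J,T+5\varepsilon)\le D^*(J,rt+13\varepsilon).$$
The last term vanishes for $t\le1/2$. For $t\ge1/2$ it is at most $D^*(J,(r+26\varepsilon)t)$. Levels $t\ge2$ are covered by Lemma 2. So $S$ is $(r+26\varepsilon)$-safe. ∎

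## References

1. Y. Azar and L. Epstein. On-line machine covering. *J. Sched.*, 1:67–77, 1998.
2. Y. Azar and S. Taub. All-norm approximation for scheduling on identical machines. In *SWAT 2004*.
3. S. Berndt, L. Epstein, K. Jansen, A. Levin, M. Maack, and L. Rohwedder. Online bin covering with limited migration. arXiv:1904.06543, 2019.
4. L. Chen, D. Ye, and G. Zhang. Approximating the optimal competitive ratio for an ancient online scheduling problem. arXiv:1302.3946, 2013.
5. E. Coffman, M. Garey, and D. Johnson. An application of bin-packing to multiprocessor scheduling. *SIAM J. Comput.*, 7:1–17, 1978.
6. W. Cook, A. Gerards, A. Schrijver, and É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.*, 34:251–264, 1986.
7. M. Deppert, D. Fischer, C. Mathwieser, and J. Verschae. An exponential lower bound on the migration factor for online makespan scheduling. arXiv:2612.11324, 2026.
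8. B. Deuermeyer, D. Friesen, and M. Langston. Scheduling to maximize the minimum processor finish time in a multiprocessor system. *SIAM J. Algebraic Discrete Methods*, 3:190–196, 1982.
9. W. Gálvez, J. A. Soto, and J. Verschae. Symmetry exploitation for online machine covering with bounded migration. In *ESA 2018*. arXiv:1612.01829.
10. E. Günther, O. Maurer, N. Megow, and A. Wiese. A new approach to online scheduling: Approximating the optimal competitive ratio. arXiv:1204.0897, 2012.
11. D. Hochbaum and D. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: Using the dual approximation approach. *SIAM J. Comput.*, 17:539–551, 1988.
12. H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.*, 8:538–548, 1983.
13. S. Martello and P. Toth. Lower bounds and reduction procedures for the bin packing problem. *Discrete Appl. Math.*, 28:59–70, 1990.
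14. N. Megow and A. Wiese. Competitive-ratio approximation schemes for minimizing the makespan in the online-list model. arXiv:1303.1912, 2013.
15. P. Sanders, N. Sivadasan, and M. Skutella. Online scheduling with bounded migration. *Math. Oper. Res.*, 34:481–498, 2009.
16. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
17. M. Skutella and J. Verschae. Robust polynomial-time approximation schemes for parallel machine scheduling with job arrivals and departures. *Math. Oper. Res.*, 41:991–1021, 2016.
18. G. Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. *Oper. Res. Lett.*, 20:149–154, 1997.
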